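\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Hy}{\mathbb H}
\newcommand{\U}{\mathcal U}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Subgroups of Regular CAT(0) Groups]{Weighted Complexes, the 120--cell and Subgroups of Regular CAT(0) Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanlon and Mart\'inez-Pedroza proved that acting geometrically on a regular $\CAT(0)$ simplicial complex of dimension $3$ is a property inherited by finitely presented subgroups, and they left the higher dimensional case open. We show that the statement is false in every sufficiently large dimension: there is a finite regular locally $\CAT(0)$ simplicial complex whose fundamental group is hyperbolic and has a finitely presented subgroup which is not of type $\FP_3$. We also show that a regular $\CAT(0)$ complex with a geometric group action contains no $4$--dimensional flat, whatever its dimension. The main result is obtained from a blow-up construction that turns $\CAT(0)$ complexes with weighted vertices into regular ones.
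\end{abstract}

\maketitle

\section{Introduction}

This paper is about the groups that act on non-positively curved complexes built from regular simplices. All simplicial complexes are locally finite and finite dimensional. A piecewise Euclidean simplicial complex is \emph{regular} if all its edges have length one. A \emph{geometric} action is a proper and cocompact action by isometries. A group $N$ is of \emph{type $\FP_3$} if the $\Z N$--module $\Z$ has a projective resolution which is finitely generated in degrees at most $3$. A group acting geometrically on a $\CAT(0)$ space is of type $\FP_3$, see~\cite{AlBr}. We prove the following.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ with the following property. For every $n\geq n_0$ there is a finite regular locally $\CAT(0)$ simplicial complex of dimension $n$ whose fundamental group is hyperbolic and has a finitely presented subgroup $N$ which is not of type $\FP_3$. In particular, $N$ does not act geometrically on any $\CAT(0)$ space.
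\end{theorem}

We recall the earlier work. Gersten proved that hyperbolicity passes to finitely presented subgroups in cohomological dimension $2$~\cite{Ge}, and Brady showed, using a cube complex, that this fails in dimension $3$~\cite{Br}. Simplicial notions of curvature have so far behaved better. Finitely presented subgroups of systolic groups are systolic in every dimension, by work of Wise, Zadnik~\cite{Za}, and Hanlon and Mart\'inez-Pedroza~\cite{HM}. Combining equivariant towers with a theorem of Levitt, Hanlon and Mart\'inez-Pedroza obtained the same closure property for groups acting geometrically on regular $\CAT(0)$ complexes of dimension $3$~\cite[Cor.~1.2]{HM}, and they recorded the case of higher dimensions as open. They noted that their proof breaks down there, because of examples of Levitt in which a full subcomplex is not locally $\CAT(0)$. Regular $\CAT(0)$ complexes with geometric actions were constructed in all dimensions by Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS}, but those are systolic, so their groups have no subgroups like $N$.

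Theorem~\ref{thm:main} answers the question negatively for all large $n$, even if the subgroup is allowed to act on a complex of any other dimension. Our proof involves a compactness argument and gives no value for $n_0$. The dimensions $4\leq n<n_0$ remain open.

\subsection{Sample Consequences}

The groups in Theorem~\ref{thm:main} act on $3$--dimensional right-angled buildings. Let $L$ be the boundary complex of the icosahedron and let $I$ be its set of $12$ vertices. An \emph{icosahedral graph product} is the quotient $\Gamma$ of a free product of non-trivial finite groups $A_i$, $i\in I$, by the relations making $A_i$ and $A_j$ commute whenever $i$ and $j$ are adjacent. We denote by $\Gamma_0$ the kernel of $\Gamma\to\prod_i A_i$. It acts freely and cocompactly on a $3$--dimensional $\CAT(0)$ cube complex, the Davis complex of $\Gamma$~\cite{Da}.

In~\cite[Cor.~1.3]{HM}, Brady's example is used to produce a cubical $3$--complex with no regular locally $\CAT(0)$ model of dimension $3$. The fundamental groups in Theorem~\ref{thm:main} are of the form $\Gamma_0$. Together with~\cite[Cor.~1.2]{HM}, this shows that such an obstruction can disappear when the dimension of the model is raised.

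\begin{corollary}
There is a finite locally $\CAT(0)$ cubical $3$--complex which is homotopy equivalent to a finite regular locally $\CAT(0)$ simplicial complex, but not to one of dimension $3$.
\end{corollary}

Our second theorem provides an obstruction that holds in every dimension. A Euclidean simplex is \emph{acute} if all its dihedral angles are less than $\pi/2$. Regular simplices are acute.

\begin{theorem}[Theorem~\ref{thm:flats}]\emph{[No $4$--Flats]}\label{thm:flats-intro}
Let $X$ be a $\CAT(0)$ piecewise Euclidean simplicial complex with acute simplices, finitely many shapes, and vertices of bounded valence. Then $\E^4$ does not embed isometrically in $X$.
\end{theorem}

The case where $X$ is a triangulation of $\E^4$ is due to Kopczy\'nski, Pak and Przytycki~\cite{KPP}. Here $X$ has arbitrary dimension and the flat need not be a subcomplex. Since $\E^3$ has periodic acute triangulations~\cite{ESU}, the number $4$ cannot be lowered; we do not know whether it can be lowered for regular complexes. The Flat Torus Theorem~\cite[II.7.1]{BH} gives the following consequence.

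\begin{corollary}
A group acting geometrically and simplicially on a regular $\CAT(0)$ simplicial complex does not contain $\Z^4$. In particular, the $4$--torus is not homotopy equivalent to a finite regular locally $\CAT(0)$ simplicial complex of any dimension.
\end{corollary}

\subsection{Weighted complexes and the proof of Theorem~\ref{thm:main}}

The link condition is hard to verify directly for regular complexes of large dimension. We verify it instead for a $3$--dimensional complex, and then raise the dimension. To this end each vertex $v$ of a complex $K$ is given a \emph{mass} $m_v>0$, and each edge $uv$ is given the length $\sqrt{1/m_u+1/m_v}$. The resulting piecewise Euclidean complex is denoted by $K_m$. If the masses are integers, the \emph{blow-up} $K^m$ is obtained by replacing each vertex $v$ with a simplex on $m_v$ vertices.

\begin{theorem}[Theorem~\ref{thm:blowup}]\emph{[Blow-ups]}\label{thm:blowup-intro}
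If the masses are bounded integers and $K_m$ is $\CAT(0)$, then $K^m$ with the regular metric is $\CAT(0)$.
\end{theorem}

We find suitable masses in the right-angled $120$--cell of $\Hy^4$. One facet is singled out, and each facet at distance $d>0$ from it receives the mass $\cosh^2 d$. This leads to a weighted triangulation of $\Hy^3$ which is invariant under the reflection group of the right-angled dodecahedron and in which the mirrors are subcomplexes. Its vertex links are polar duals of hyperbolic polyhedra, so a theorem of Hodgson and Rivin~\cite{HR} applies to them. Polar duals were used to build $\CAT(0)$ metrics on hyperbolic manifolds by Charney, Davis and Moussong~\cite{CDM}, and we follow their idea. Pieces of the $600$--cell, which is dual to the $120$--cell, also underlie the triangulations in~\cite{KPP, PS}.

\begin{theorem}[Theorem~\ref{thm:chamber}]\emph{[Regular Models]}\label{thm:chamber-intro}
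There is an integer $n_0$ such that, for every icosahedral graph product $\Gamma$, the group $\Gamma_0$ is the fundamental group of a finite regular locally $\CAT(0)$ simplicial complex of dimension $n_0$.
\end{theorem}

The subgroup is found with the Morse theory of Bestvina and Brady~\cite{BB}, as in~\cite{Br}. The height function is in the spirit of those of Jankiewicz, Norin and Wise~\cite{JNW}. Many hyperbolic groups with subgroups of this kind are now known, see for instance~\cite{IMN}, but we need one among the groups $\Gamma_0$.

\begin{theorem}[Theorem~\ref{thm:kernel}]\emph{[Finitely Presented Kernels]}\label{thm:kernel-intro}
If $A_i=(\Z/2)^{12}$ for all $i$, then there is a homomorphism $\Gamma_0\to\Z$ whose kernel is finitely presented and not of type $\FP_3$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be the group of Theorem~\ref{thm:kernel-intro} and let $N$ be the kernel given there. Every $4$--cycle of $L$ has a diagonal, so $\Gamma$ is hyperbolic~\cite{Me}, and so is its finite index subgroup $\Gamma_0$. Theorem~\ref{thm:chamber-intro} provides the required complex for $n=n_0$. For $n>n_0$, attach a regular $n$--simplex to it along one vertex. This changes neither the fundamental group nor the local $\CAT(0)$ property.
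\end{proof}

\subsection{Outline of the Paper}
Section~\ref{sec:weights} introduces weighted complexes and proves Theorem~\ref{thm:blowup-intro}. In Section~\ref{sec:chamber} we construct the regular models. The subgroup $N$ is constructed in Section~\ref{sec:kernel}. Section~\ref{sec:flats} is devoted to Theorem~\ref{thm:flats-intro} and is independent of the others.

\section{Weighted Complexes and Blow-ups}\label{sec:weights}

We use the following facts from~\cite[I.7, II.3--II.5, II.11]{BH} about a connected piecewise Euclidean complex with finitely many shapes. It is a complete geodesic space with piecewise linear geodesics. It is locally $\CAT(0)$ if and only if the links of its vertices are $\CAT(1)$, or equivalently, the Euclidean cones over them are $\CAT(0)$. If it is also simply-connected, then it is $\CAT(0)$. We also use that local geodesics in $\CAT(0)$ spaces are geodesics, and that gluing two $\CAT(0)$ spaces along a complete convex subspace produces a $\CAT(0)$ space.

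\begin{definition}[Weighted Complex]
A \emph{mass function} on a simplicial complex $K$ is a positive function $v\mapsto m_v$ on its vertices that takes finitely many values. Let $x_v$ denote the barycentric coordinate of $v$. The \emph{weighted complex} $K_m$ is obtained by giving each simplex the Euclidean metric $\sum_v dx_v^2/m_v$. Thus the edge $uv$ has squared length $1/m_u+1/m_v$. For a simplex $\tau$ we write $m_\tau=\sum_{v\in\tau}m_v$.
\end{definition}

Multiplying $m$ by a constant only rescales the metric. In particular, constant masses give the regular metric up to scale.

\begin{definition}[Blow-up]
Let $m$ be an integer valued mass function on $K$. The \emph{blow-up} $K^m$ has vertices $(v,j)$, where $v$ is a vertex of $K$ and $1\leq j\leq m_v$. A set of such vertices spans a simplex if and only if its first coordinates span a simplex of $K$.
\end{definition}

\begin{remark}\label{rem:homotopy}
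The projection $K^m\to K$ is a homotopy equivalence. Indeed, sending each $v$ to the barycenter of its preimage defines a section, and $K^m$ deformation retracts linearly onto the image of this section.
\end{remark}

\begin{theorem}[Blow-ups]\label{thm:blowup}
Let $m$ be an integer valued mass function on $K$. If $K_m$ is $\CAT(0)$, then $K^m$ with the regular metric is $\CAT(0)$.
\end{theorem}

The proof rests on a convexity property of stars, for which we need local coordinates. Let $\tau$ be a simplex of $K$. On each simplex containing $\tau$ put
\[ y=(x_u)_{u\notin\tau},\qquad s=\sum_{u\notin\tau}x_u,\qquad \xi_v=x_v+\frac{m_v}{m_\tau}\,s\quad (v\in\tau).\]
Then $\sum_v\xi_v=1$, and therefore
\begin{equation}\label{eq:split}
\sum_{v}\frac{dx_v^2}{m_v}=\sum_{v\in\tau}\frac{d\xi_v^2}{m_v}+\Big(\sum_{u\notin\tau}\frac{dy_u^2}{m_u}+\frac{ds^2}{m_\tau}\Big).
\end{equation}
Let $C_\tau$ be the cone of non-negative vectors $y$ whose support spans a simplex together with $\tau$, endowed with the metric in the last bracket. By~\eqref{eq:split}, the coordinates $(\xi,y)$ identify a neighborhood of an interior point of $\tau$ isometrically with a neighborhood of the corresponding point of $\tau\times\{0\}$ in $\tau\times C_\tau$.

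\begin{lemma}[Convex Stars]\label{lem:star}
Suppose that $K_m$ is $\CAT(0)$ and let $v$ be a vertex. Then the closed star $\St(v)$ is convex, and $x_v$ is a concave function on $\St(v)$.
\end{lemma}

\begin{proof}
First we show that $x_v$ is concave along any local geodesic $\gamma$ contained in the open star $\{x_v>0\}$. Fix a time $t_0$ and let $\tau$ be the simplex containing $\gamma(t_0)$ in its interior, so that $v\in\tau$. Near $t_0$ the path $\gamma$ is a geodesic of $\tau\times C_\tau$, and hence $\xi\circ\gamma$ is affine. The function $s\circ\gamma$ is non-negative, vanishes at $t_0$, and is affine on either side of $t_0$. Thus it is convex near $t_0$, and $x_v=\xi_v-(m_v/m_\tau)s$ is concave there.

Now take $\tau=\{v\}$. Then $C_v$ is the Euclidean cone over the link of $v$, so it is $\CAT(0)$. The coordinate $y$ is a locally isometric homeomorphism from the open star onto the subset $\{s<1\}$ of $C_v$, and $x_v=1-s$. Any geodesic segment of $C_v$ can be moved into $\{s<1\}$ by a homothety, and $s$ is homogeneous. By the first paragraph, $s$ is a convex function on $C_v$.

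It follows that the geodesic of $C_v$ between two points of $\{s<1\}$ stays in $\{s<1\}$. It is then a local geodesic of $K_m$, and hence a geodesic. Therefore the open star is convex and $x_v$ is concave on it. Both properties pass to the closure, since geodesics of $K_m$ depend continuously on their endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
We begin by splitting a single vertex $v$ of a weighted $\CAT(0)$ complex $K_m$. Write $m_v=a+b$ with $a,b>0$. Let $K'$ be the weighted complex obtained by replacing $v$, in every simplex containing it, with two vertices $v'$ and $v''$ of masses $a$ and $b$. Denote their barycentric coordinates by $x'$ and $x''$, put $\kappa=\sqrt{ab(a+b)}$, and set
\[ x_v=x'+x'',\qquad z=(bx'-ax'')/\kappa .\]
A direct computation gives
\[ \frac{dx'^2}{a}+\frac{dx''^2}{b}=\frac{dx_v^2}{a+b}+dz^2 .\]
Hence these coordinates identify the closed star of the edge $v'v''$, isometrically on each simplex, with
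\[ T=\big\{(p,z)\in\St(v)\times\R \ :\ -a\,x_v(p)\leq \kappa z\leq b\,x_v(p)\big\}.\]
By Lemma~\ref{lem:star}, $\St(v)\times\R$ is $\CAT(0)$ and $T$ is a closed convex subset of it. As a length space, $K'$ is the union of $K_m$ and $T$ glued along $\St(v)=\St(v)\times\{0\}$. This subspace is compact and convex in both pieces, so $K'$ is $\CAT(0)$.

Repeating this operation, we can replace any finitely many vertices $v$ of $K$ by simplices on $m_v$ vertices of mass one, and the result is $\CAT(0)$. Give mass one to all vertices of $K^m$. Since $K$ is locally finite, each vertex link of $K^m$ occurs as a vertex link in one of these partial blow-ups. Therefore $K^m$ is locally $\CAT(0)$. It is simply-connected by Remark~\ref{rem:homotopy}, and hence it is $\CAT(0)$.
\end{proof}

The masses that we find in the next section are irrational, and we will have to perturb them. The notion that allows this is due to Moussong~\cite{Mo}. We include a proof of the case that we need.

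\begin{definition}[Extra Large]
A closed surface triangulated by spherical triangles is \emph{extra large} if the cone angle at every vertex is greater than $2\pi$ and every closed local geodesic has length greater than $2\pi$.
\end{definition}

\begin{lemma}[Stability]\label{lem:stable}
An extra large surface is $\CAT(1)$, and it remains $\CAT(1)$ after any sufficiently small change of its edge lengths.
\end{lemma}

\begin{proof}
Let $\Sigma$ be extra large. Suppose that there are surfaces $\Sigma_k$ with the same triangulation which are not $\CAT(1)$ and whose edge lengths converge to those of $\Sigma$. We identify $\Sigma_k$ with $\Sigma$ by maps whose bi-Lipschitz constants tend to $1$. We may assume that all cone angles of $\Sigma_k$ exceed $2\pi$. Then the open star of each vertex embeds, locally isometrically, in the spherical suspension of a circle of length greater than $2\pi$. This suspension is $\CAT(1)$.

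Choose $0<r<\pi$ such that, for all large $k$, every ball of radius $2r$ in $\Sigma_k$ lies in an open star. Then local geodesics of $\Sigma_k$ of length at most $r$ are minimizing. Since $\Sigma_k$ is compact and locally $\CAT(1)$ but not $\CAT(1)$, it contains a closed local geodesic of length less than $2\pi$~\cite[II.4.16]{BH}. This length is at least $2r$. By the Arzel\`a--Ascoli theorem, a subsequence of these curves converges to a closed curve in $\Sigma$ of length between $2r$ and $2\pi$ whose subarcs of length at most $r$ are minimizing. This is a contradiction.
\end{proof}

\section{Regular Models for the Dodecahedral Buildings}\label{sec:chamber}

Let $\Gamma$ be an icosahedral graph product. For a simplex $T$ of $L$, possibly empty, let $\Gamma_T=\prod_{i\in T}A_i$. This is a finite subgroup of $\Gamma$, and each of its conjugates meets $\Gamma_0$ trivially. When all the groups $A_i$ have order two we write $W$ instead of $\Gamma$. It is the reflection group of the right-angled dodecahedron in $\Hy^3$.

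\begin{definition}[Chamber and Basic Construction]
A \emph{chamber} is a finite connected simplicial complex $Z$ together with a possibly empty simplex $S(v)$ of $L$ for each vertex $v$ of $Z$, such that every $i\in I$ lies in some $S(v)$. For $z\in Z$, let $S(z)$ be the intersection of the sets $S(v)$ with $x_v(z)>0$. Define
\[ \U(\Gamma,Z)=(\Gamma\times Z)/\!\sim,\qquad (g,z)\sim(g',z)\ \text{ if }\ g^{-1}g'\in\Gamma_{S(z)} .\]
\end{definition}

Since $\Gamma_T\cap\Gamma_{T'}=\Gamma_{T\cap T'}$, a simplex of $\U(\Gamma,Z)$ is determined by its vertices, so $\U(\Gamma,Z)$ is a simplicial complex. The group $\Gamma$ acts on it properly and cocompactly, and $\Gamma_0$ acts freely. The quotient by $\Gamma_0$ is given by the same construction with $\prod_iA_i$ in place of $\Gamma$. For the same reason, it is a finite simplicial complex.

\begin{theorem}[Regular Models]\label{thm:chamber}
There is a chamber $Z$ such that $\U(\Gamma,Z)$ with the regular metric is $\CAT(0)$ for every icosahedral graph product $\Gamma$. In particular, $\Gamma_0$ is the fundamental group of a finite regular locally $\CAT(0)$ simplicial complex of dimension $n_0=\dim Z$.
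\end{theorem}

\subsection{A Triangulation of $\Hy^3$ from the 120--cell}

Regard $\Hy^4$ as the upper sheet of the hyperboloid $\ip xx=-1$ in $\R^{4,1}$. Let $P\subset\Hy^4$ be the compact regular $120$--cell with right dihedral angles, see~\cite{DaBook}. It is a simple polytope whose facets $P_v$ are right-angled dodecahedra. Let $e_v$ be the outward unit normal of $P_v$. If the centers of $P_u$ and $P_v$ are seen from the center of $P$ at an angle $\theta$, then
\[ \ip{e_u}{e_v}=\frac{\cos\theta-\cos(\pi/5)}{1-\cos(\pi/5)} .\]
Adjacent facets have $\theta=\pi/5$ and $\ip{e_u}{e_v}=0$. Distinct non-adjacent facets have $\theta\geq\pi/3$ and $\ip{e_u}{e_v}<-1$.

Fix a facet $D=P_0$, and let $\Pi=\Hy^4\cap e_0^\perp$ be the copy of $\Hy^3$ containing it. Index the $12$ facets adjacent to $D$ by $I$, so that their nerve is $L$. Index the remaining $107$ facets by a set $J$. The reflections in the facets $P_i$, $i\in I$, generate $W$. This group fixes $e_0$ and acts on $\Pi$ with strict fundamental domain $D$. Let $Q$ be the nerve of the family $\{P_v\}_{v\in J}$, and for $v\in J$ let
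\[ S(v)=\{i\in I:\ip{e_v}{e_i}=0\}.\]
Each $P_i$ has $12$ neighbors, of which only six are indexed by $I\cup\{0\}$. Hence every $i\in I$ lies in some $S(v)$.

Consider the union $R=\bigcup_{w\in W}wP$ of tiles of the tessellation of $\Hy^4$ by copies of $P$. Let $x\in P$. The facets of $P$ through $x$ are pairwise orthogonal, and the tiles $wP$ containing $x$ are obtained by reflecting in those which are indexed by $I$. Hence, near $x$, the set $R$ is the intersection of the half-spaces bounded by the other facets of $P$ through $x$. Thus $R$ is closed, connected and locally convex, so it is a convex polyhedron, and it is simple and right-angled.

One facet of $R$ is $\Pi$. We call the others \emph{upper facets}. They are indexed by the set $V$ of vectors $we_v$ with $w\in W$ and $v\in J$. We regard $J$ as a subset of $V$, and we write $R_v$ and $e_v$ for the facet indexed by $v\in V$ and its outward unit normal. Let $K$ be the nerve of $\{R_v\}_{v\in V}$. By the local description of $R$, the upper facets containing a point $x\in P$ are the $R_v$ with $v\in J$ and $x\in P_v$. Therefore $K$ is the union of the $W$--translates of $Q$.

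For $v\in V$ define
\[ t_v=-\ip{e_v}{e_0}>1,\qquad p_v=\frac{e_v}{t_v}+e_0\in e_0^\perp,\qquad m_v=t_v^2 .\]
The mass function $m$ is $W$--invariant. Since $\ip{p_u}{p_v}=\ip{e_u}{e_v}/(t_ut_v)-1$, the vectors $p_v$ are timelike, and
\begin{equation}\label{eq:edge}
\ip{p_u-p_v}{p_u-p_v}=\frac1{m_u}+\frac1{m_v}\qquad\text{for every edge $uv$ of $K$.}
\end{equation}

\begin{lemma}[Dual Polyhedra]\label{lem:cells}
The orthogonal projection onto $\Pi$ is a homeomorphism from the union of the upper facets onto $\Pi$. It maps $R_v$, preserving faces, onto the compact convex polyhedron
\[ D_v=\{y\in\Pi:\ip{y}{p_u-p_v}\leq0\text{ for all }u\in V\}.\]
Moreover, $K$ is contractible, $Q$ is a chamber, and $K=\U(W,Q)$.
\end{lemma}

\begin{proof}
The point at distance $r\geq 0$ above $y\in\Pi$, on the side of $R$, is $x=y\cosh r-e_0\sinh r$. It satisfies
\[ \ip{x}{e_v}=t_v\big(\ip{y}{p_v}\cosh r+\sinh r\big).\]
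Hence $x\in R$ if and only if $\tanh r\leq-\ip{y}{p_u}$ for all $u\in V$, and such a point lies in $R_v$ if and only if equality holds for $u=v$. The polyhedron $R$ contains $\Pi$ and lies in a bounded neighborhood of it, and the hyperplanes of the upper facets miss $\Pi$. So the numbers $-\ip{y}{p_u}$ are positive, and the ray above $y$ meets the union of the upper facets in exactly one point. This point lies in $R_v$ precisely when $-\ip{y}{p_v}$ is the least of these numbers, that is, when $y\in D_v$.

The projection is continuous and proper, so it is a homeomorphism. On $R_v$ it is a projective map, so it preserves faces. On $D_v$ we have $0<-\ip{y}{p_v}<1$, and $p_v$ is timelike, so $D_v$ is compact. Thus $K$ is the nerve of a locally finite decomposition of $\Hy^3$ into compact convex polyhedra, and hence it is contractible.

For $v\in J$ and $i\in I$ we have $\ip{p_v}{e_i}=\ip{e_v}{e_i}/t_v\leq0$. Hence the ray through $p_v$ meets $\Pi$ in a point of $D$, and the faces of $D$ containing this point are those indexed by $S(v)$. In particular, $S(v)$ is a simplex of $L$. Since $D$ is a strict fundamental domain, distinct elements of $J$ lie in distinct $W$--orbits, and the stabilizer of $v$ is $W_{S(v)}$. It follows that $Q=K/W$ is connected. It also follows that, for simplices $\sigma$ and $\sigma'$ of $Q$, we have $w\sigma=\sigma'$ if and only if $\sigma=\sigma'$ and $w\in\bigcap_{v\in\sigma}W_{S(v)}$. This says that $K=\U(W,Q)$.
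\end{proof}

\subsection{The Link Condition}

\begin{definition}[Polar Dual]
Let $B$ be a compact convex polyhedron in $\Hy^3$ with three faces at each vertex. At each vertex, the outward unit normals of these faces span a spherical triangle in the tangent space. The \emph{polar dual} of $B$ is the sphere obtained by gluing two of these triangles for each edge of $B$.
\end{definition}

\begin{theorem}[Hodgson and Rivin]\cite[Thm.~1.1]{HR}\label{thm:HR}
The polar dual of a compact convex polyhedron in $\Hy^3$ is extra large.
\end{theorem}

\begin{lemma}[Links]\label{lem:links}
The link of a vertex $v$ in $K_m$ is isometric to the polar dual of $D_v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cells}, $D_v$ has the face structure of the facet $R_v$ of the simple polyhedron $R$. Its faces correspond to the neighbors $u$ of $v$ in $K$, and the face corresponding to $u$ has outward normal $p_u-p_v$. Its vertices correspond to the tetrahedra $\{v,a,b,c\}$ of $K$. Hence the polar dual of $D_v$ is combinatorially the link of $v$, and its triangle $abc$ is spanned by the directions of $p_a-p_v$, $p_b-p_v$ and $p_c-p_v$. The Gram matrix of these three vectors is determined by the six quantities~\eqref{eq:edge}. It therefore equals the Gram matrix of the three edges at $v$ of the tetrahedron $\{v,a,b,c\}$ of $K_m$.
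\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chamber}]
By Lemma~\ref{lem:links} and Theorem~\ref{thm:HR}, the vertex links of $K_m$ are extra large. There are finitely many $W$--orbits of vertices, and the edge lengths of the links depend continuously on the masses. By Lemma~\ref{lem:stable}, there is a $W$--invariant mass function $m'$ with rational values such that all vertex links of $K_{m'}$ are $\CAT(1)$. After clearing denominators, $m'$ is integer valued. Since $K$ is contractible, $K_{m'}$ is $\CAT(0)$.

Let $Z=Q^{m'}$, and make it a chamber by assigning $S(v)$ to each vertex $(v,j)$. Then $\U(W,Z)=K^{m'}$, and by Theorem~\ref{thm:blowup} this complex is $\CAT(0)$ with the regular metric.

Finally, let $\Gamma$ be any icosahedral graph product. Its elements are the chambers of a building with Weyl group $W$, whose panels of type $i$ are the cosets of $A_i$~\cite{Da}. The complex $\U(\Gamma,Z)$ is the realization of this building modeled on $Z$, with mirrors $Z_i=\{z:i\in S(z)\}$. If the realization of the Coxeter group modeled on a mirrored metric space is $\CAT(0)$, then so is the realization of every building of that type. This is proved in~\cite[Prop.~12.29]{AB}, following Davis~\cite{Da}. Therefore $\U(\Gamma,Z)$ is $\CAT(0)$.
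\end{proof}

\section{Finitely Presented Kernels}\label{sec:kernel}

In this section $A=(\Z/2)^I$, and $\Gamma$ is the icosahedral graph product with $A_i=A$ for all $i$.

\begin{theorem}\label{thm:kernel}
There is a homomorphism $\chi\colon\Gamma_0\to\Z$ whose kernel is finitely presented and not of type $\FP_3$.
\end{theorem}

It is convenient to work with a different model for $\Gamma$. For each possibly empty simplex $T$ of $L$ and each coset $g\Gamma_T$, take the product over $i\in T$ of the simplices on the sets $A_i$, and identify its vertex set with $g\Gamma_T$. We call this product a \emph{prism}. Gluing the prisms along common faces gives an affine cell complex $Y$ with vertex set $\Gamma$. Prisms are contractible, and a non-empty intersection of prisms is a prism. Hence $Y$ is homotopy equivalent to the realization of the poset of cosets $g\Gamma_T$. This is the Davis complex, which is contractible~\cite{Da}. The group $\Gamma_0$ acts freely and cocompactly on $Y$.

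A \emph{Morse function} on $Y$ is a real function which is affine on cells, non-constant on edges, and maps the vertex set to a closed discrete set. The \emph{ascending link} of a vertex $g$ is the part of its link coming from the cells on which the function is minimized at $g$. The \emph{descending link} is defined in the same way with maxima.

\begin{lemma}[Height Function]\label{lem:height}
There are a Morse function $h\colon Y\to\R$, integer valued on vertices, and a homomorphism $\chi\colon\Gamma_0\to\Z$ with the following properties.
\begin{enumerate}
\item For $\gamma\in\Gamma_0$ and $y\in Y$ we have $h(\gamma y)=h(y)+\chi(\gamma)$.
\item Each ascending or descending link is contractible or homotopy equivalent to $S^2$.
\item Some descending link is homotopy equivalent to $S^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write an element of $\prod_iA_i$ as $x=(x_i)_{i\in I}$, where $x_i=(x_{ij})_{j\in I}\in A$. Let $x(g)$ denote the image of $g\in\Gamma$. Choose a linear order on $I$, and define $\theta_i(x)\in A$ by
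\[ \theta_i(x)_j=\begin{cases} x_{ij}+x_{ji}+1 & \text{if $i<j$ and $i,j$ are not adjacent,}\\ x_{ij}+x_{ji} & \text{if $i>j$ and $i,j$ are not adjacent,}\\ x_{ij} & \text{otherwise.}\end{cases}\]
The element $\theta_i(x)$ does not depend on $x_j$ when $j$ is adjacent to $i$. If all $x_j$ with $j\neq i$ are fixed, then $x_i\mapsto\theta_i(x)$ is a bijection of $A$. Furthermore,
\begin{equation}\label{eq:clash}
\theta_i(x)_j\neq\theta_j(x)_i\qquad\text{if $i$ and $j$ are distinct and not adjacent.}
\end{equation}
Choose an injection $\psi\colon A\to\Z$ with its maximum at $\mathbf 0=(0,\dots,0)$ and its minimum at $\mathbf 1=(1,\dots,1)$, and put $\varphi_i(g)=\psi(\theta_i(x(g)))$.

To the edge from $g$ to $ga$, where $a\in A_i\setminus\{1\}$, assign the non-zero integer $\varphi_i(ga)-\varphi_i(g)$. On the vertices of a prism $g\Gamma_T$, each function $\varphi_i$ with $i\in T$ depends only on the $i$-th factor. Hence $\sum_{i\in T}\varphi_i$ extends to an affine function on the prism, and its increments along edges are the assigned integers. The assignment is therefore a $1$--cocycle. Since $Y$ is simply-connected, it is the coboundary of a Morse function $h$ with $h(1)=0$. The cocycle is $\Gamma_0$--invariant, which gives $\chi$ and the first statement.

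The link of a vertex $g$ has one vertex for each pair $(i,a)$ with $a\in A_i\setminus\{1\}$, and a set of pairs spans a simplex when its first coordinates span a simplex of $L$. The ascending link is the full subcomplex spanned by the ascending edges. There is an ascending edge of type $i$ unless $i$ belongs to the set
\[ T=\{i\in I:\theta_i(x(g))=\mathbf 0\}.\]
So the ascending link is a blow-up of the full subcomplex $L'$ of $L$ spanned by $I\setminus T$. By Remark~\ref{rem:homotopy}, it is homotopy equivalent to $L'$. By~\eqref{eq:clash}, the elements of $T$ are pairwise adjacent, so $T$ is empty or spans a simplex of the flag complex $L$. In the first case $L'=L$ is a $2$--sphere. In the second case $L'$ is a deformation retract of the complement of a closed simplex in a $2$--sphere, so it is contractible. The same argument, with $\mathbf 1$ in place of $\mathbf 0$, applies to descending links. This proves the second statement.

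For each $i$, the proportion of elements $x$ with $\theta_i(x)=\mathbf 1$ is $2^{-12}$. Since $12\cdot2^{-12}<1$, there is $g$ with $\theta_i(x(g))\neq\mathbf 1$ for all $i$. This proves the third statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $h$ and $\chi$ be given by Lemma~\ref{lem:height}, and let $N=\ker\chi$. Every vertex has an ascending edge, so $h$ is unbounded and $\chi$ is non-trivial. Hence there are vertices of arbitrarily large height whose descending links are homotopy equivalent to $S^2$.

For an integer $k\geq0$ let $Y_k=h^{-1}[-k-\frac12,k+\frac12]$. The group $N$ acts freely and cocompactly on $Y_k$. By the Morse lemma~\cite[Lem.~2.5]{BB}, $Y_{k+1}$ is obtained from $Y_k$, up to homotopy, by coning off the descending links of the vertices of height $k+1$ and the ascending links of the vertices of height $-k-1$. All these links are connected and simply-connected, so $Y_k\to Y_{k+1}$ is bijective on components and on their fundamental groups. The union of the spaces $Y_k$ is contractible, and hence each $Y_k$ is connected and simply-connected. Therefore $N$ is finitely presented.

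Since the links have trivial $H_3$, the maps $H_3(Y_k)\to H_3(Y_{k+1})$ are injective. It follows that $H_3(Y_k)=0$ for all $k$. The homology sequence of the pair $(Y_{k+1},Y_k)$ now reads
\[ 0\longrightarrow\bigoplus H_2(\Lambda)\longrightarrow H_2(Y_k)\longrightarrow H_2(Y_{k+1})\longrightarrow0,\]
where $\Lambda$ ranges over the links which are coned off. The left term is non-zero for infinitely many $k$, and hence $H_2(Y_k)\neq0$ for all $k$.

Suppose that $N$ is of type $\FP_3$. Since $Y_0$ is a simply-connected, free and cocompact $N$--complex, Schanuel's lemma shows that its module of $2$--cycles is finitely generated over $\Z N$. Then so is $H_2(Y_0)$. As $Y$ is contractible, the map $H_2(Y_0)\to H_2(Y_k)$ is zero for some $k$. This map is surjective, so $H_2(Y_k)=0$, which is a contradiction.
\end{proof}

\section{Flats in Acute Complexes}\label{sec:flats}

\begin{theorem}[No $4$--Flats]\label{thm:flats}
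Let $X$ be a $\CAT(0)$ piecewise Euclidean simplicial complex with acute simplices, finitely many shapes, and vertices of bounded valence. Then $\E^4$ does not embed isometrically in $X$.
\end{theorem}

We show that the simplices of $X$ would cut a flat into convex tiles with at least five tiles around each $2$--face, and then that no such tiling exists.

\begin{definition}[Uniform Tiling]
A \emph{uniform tiling} of $\E^4$ is a face-to-face decomposition into convex $4$--polytopes, called \emph{tiles}, such that the tiles have bounded diameter and each unit ball meets a bounded number of faces.
\end{definition}

\begin{lemma}[Induced Tiling]\label{lem:tiling}
Let $X$ be as in Theorem~\ref{thm:flats} and let $F\subset X$ be isometric to $\E^4$. The non-empty intersections of $F$ with the simplices of $X$ are the faces of a uniform tiling of $F$ in which every $2$--face lies in at least five tiles.
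\end{lemma}

\begin{proof}
Near an interior point $x$ of a simplex $\tau$, the complex $X$ is isometric to $\tau\times C_\tau$, where $C_\tau$ is the Euclidean cone over the link of $\tau$. In particular, straight segments in the interior of $\tau$ are local geodesics, so simplices are isometrically embedded convex subsets of $X$.

Suppose that $x\in F$, and take $x$ as the origin of $F$. Near $x$, write the inclusion of $F$ as $p\mapsto(\xi(p),y(p))\in\tau\times C_\tau$. It maps segments to geodesics, so $\xi$ is affine. Hence
\begin{equation}\label{eq:form}
d(y(p),y(q))^2=|p-q|^2-|\xi(p)-\xi(q)|^2=B(p-q)
\end{equation}
for a positive semidefinite quadratic form $B$ on $F$. Taking $q=0$ shows that, near $x$, the set $F\cap\tau$ coincides with the linear subspace $\ker B$.

Let $E$ be the affine hull of the convex set $F\cap\tau$ in the Euclidean space spanned by $\tau$. By the previous paragraph, $F\cap\operatorname{int}\tau$ is open in $E\cap\operatorname{int}\tau$. It is also closed there, and hence $F\cap\tau=E\cap\tau$. Thus $F\cap\tau$ is a convex polytope with relative interior $F\cap\operatorname{int}\tau$, and its faces are the intersections of $F$ with the faces of $\tau$. These polytopes form a face-to-face decomposition of $F$. It is uniform because $X$ has finitely many shapes and bounded valence.

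Now suppose that $F\cap\tau$ has dimension $2$. Then $B$ is a Euclidean metric on the plane $F/\ker B$. The tiles containing $F\cap\tau$ divide this plane into convex sectors, whose angles with respect to $B$ add up to $2\pi$. Each such tile is $F\cap\sigma$ for a simplex $\sigma\supset\tau$. By~\eqref{eq:form}, the map $y$ embeds the corresponding sector isometrically, near its apex, in the normal cone of $\tau$ in $\sigma$.

It remains to show that any two non-zero vectors of this normal cone form an angle less than $\pi/2$. Let $G$ be the Gram matrix of the inward unit normals of the facets of $\sigma$ that contain $\tau$. The normal cone is spanned by the dual basis, whose Gram matrix is $G^{-1}$. Since $\sigma$ is acute, $G=\mathrm{Id}-M$, where $M$ is zero on the diagonal and positive off it. The spectral radius of the non-negative matrix $M$ is one of its eigenvalues, and it is less than $1$ because $G$ is positive definite. Therefore all entries of $G^{-1}=\sum_{k\geq0}M^k$ are positive, as required.
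\end{proof}

The count in the next lemma is of the kind used by Kalai for $5$--polytopes~\cite{Ka90}, and by Kopczy\'nski, Pak and Przytycki for triangulations~\cite{KPP}. For a convex $4$--polytope, let $v,e,p,c$ be the numbers of its vertices, edges, $2$--faces and facets, and let $q$ be the sum of the numbers of sides of its $2$--faces. Kalai's lower bound theorem~\cite[Thm.~1.4]{Ka87} states that
\begin{equation}\label{eq:kalai}
e+q-3p\geq4v-10 .
\end{equation}
We also use Gram's relation~\cite[\S14.1]{Gr}: the normalized interior angles of a convex polytope at all its non-empty faces, including the polytope itself, have alternating sum zero.

\begin{lemma}\label{lem:count}
Every uniform tiling of $\E^4$ has a $2$--face that lies in at most four tiles.
\end{lemma}

\begin{proof}
Suppose not. We count the faces of the tiling contained in a ball of large radius $r$, and we write $\approx$ and $\gtrsim$ for equalities and inequalities that hold up to an error $O(r^3)$. By uniformity, the faces near the boundary of the ball contribute only such an error. Let $f_j$ be the number of $j$--faces. Sums over $P$ range over tiles, and sums over $Q$ range over $2$--faces. Let $n(Q)$ be the number of sides of $Q$.

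The angles of the tiles at any given face add up to one. Summing Gram's relation over the tiles gives
\[ f_0-f_1+f_2-f_3+f_4\approx0 .\]
Each $3$--face lies in two tiles, so $2f_3\approx\sum_Pc$. The $2$--faces, $3$--faces and tiles containing an edge form a cell decomposition of a $2$--sphere. In a single tile, each edge lies in equally many facets and $2$--faces, so the tile has $q$ incidences between edges and facets. Summing Euler's formula over the edges, we obtain
\[ 2f_1\approx\sum_Qn(Q)-\frac12\sum_Pq+\sum_Pe .\]
Each $Q$ lies in at least five tiles and $1-n(Q)/2$ is negative, so
\[ f_2-\frac12\sum_Qn(Q)=\sum_Q\Big(1-\frac{n(Q)}2\Big)\gtrsim\frac15\sum_P\Big(p-\frac q2\Big).\]
Combining these relations,
\[ 0\gtrsim f_0+\sum_P\Big(1-\frac c2-\frac e2+\frac p5+\frac{3q}{20}\Big).\]
By Euler's formula $c=v-e+p$, twenty times the term in brackets equals
\[ 3q-6p-10v+20=2(e+q-3p-4v+10)+(q-3e)+(e-2v).\]
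The first summand is non-negative by~\eqref{eq:kalai}. So are the other two, since in a $4$--polytope every edge lies in at least three $2$--faces and every vertex lies in at least four edges. Hence $f_0=O(r^3)$. This is impossible: the tiles have bounded diameter, so $f_0$ is at least a positive multiple of $r^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
An isometrically embedded copy of $\E^4$ would carry the tiling of Lemma~\ref{lem:tiling}, which Lemma~\ref{lem:count} rules out.
\end{proof}

\end{document}
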